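\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\jbra}[1]{\langle #1 \rangle}
\newcommand{\tbra}[2]{\langle #1 , #2 \rangle}

\begin{document}

\title[Endpoint Strichartz estimate via Schur's test]{Endpoint Strichartz estimate for the damped wave equation via Schur's test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inui and Wakasugi proved the inhomogeneous Strichartz estimate for the damped wave equation at the wave endpoint by adapting the argument of Keel and Tao. We give a short, self-contained proof. The underlying bilinear estimate is obtained from a layer cake formula, a Bessel inequality and one application of Schur's test. This step needs no decomposition of the time integral, no interpolation theorem and no bootstrap.
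\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

The subject of this note is the linear damped wave equation
\begin{align*}
\left\{
\begin{array}{ll}
	\partial_t^2 \phi - \Delta \phi +\partial_t \phi = 0, & (t,x) \in (0,\infty) \times \R^d,
	\\
	(\phi(0),\partial_t \phi(0)) = (\phi_0,\phi_1), & x\in \R^d.
\end{array}
\right.
\end{align*}
Its solution is $\phi(t)=\cD(t)(\phi_0+\phi_1)+\partial_t\cD(t)\phi_0$, where $\cD(t)$ is the Fourier multiplier with symbol $e^{-t/2}L(t,\xi)$ and
\begin{align*}
	L(t,\xi):=\frac{\sin (t\omega(\xi))}{\omega(\xi)},
	\qquad \omega(\xi):=\sqrt{|\xi|^2-1/4};
\end{align*}
see Matsumura \cite{Mat76}. For $|\xi|<1/2$ the number $\omega(\xi)$ is imaginary, and $L=t$ for $|\xi|=1/2$.

Strichartz estimates for $\cD(t)$ are due to Watanabe \cite{Wat17} for $d=2,3$ and to Inui \cite{Inu19} for $d\geq2$. The inhomogeneous estimate at the wave endpoint $(2,2(d-1)/(d-3))$, $d\geq4$, was left open in \cite{Inu19} and proved by Inui and Wakasugi \cite{InWa19}.

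The difficulty is the one resolved by Keel and Tao \cite{KeTa98}. Let $\sigma>1$ and $A>0$, and let $U(t)$, $t\in\R$, be operators on $L^2(\R^d)$ with
\begin{align}
\label{hyp}
	\norm{U(t)}_{L^2\to L^2}\leq 1,
	\qquad
	\norm{U(t)U(s)^*}_{L^1\to L^\infty}\leq \Big(\frac{A}{|t-s|}\Big)^{\sigma}
	\quad (t\neq s).
\end{align}
Keel and Tao showed that $F\mapsto\int_{s<t}U(t)U(s)^*F(s)\,ds$ maps $L^2_tL^p_x$ to $L^2_tL^{p'}_x$ for $p=2\sigma/(\sigma+1)$. They decompose $|t-s|$ dyadically and bound each piece for an open set of pairs of exponents, using the non-endpoint estimates and interpolation. The pieces are then summed by an atomic decomposition or by bilinear real interpolation. The proof in \cite{InWa19} follows these steps with the factor $e^{-(t-s)/2}$ inserted.

The simplest earlier proof of the Keel--Tao estimate that we know of is Hadama's \cite{Had26}, which builds on \cite{HaTo26} and is adapted to another equation in \cite{MuZh26}. Hadama reduces to a weighted $L^2$ estimate for a weight with finitely many dyadic levels. For each pair of levels, the time integral is cut into a near and a far part at a length depending on the pair. The near part is bounded, in two cases, in terms of the unknown operator norm. After summation over the levels this norm is absorbed, and the restrictions on the weight are removed.

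\subsection{Main results}

We prove the following theorem, which is \cite[Theorem 1.3]{InWa19}.

\begin{theorem}[Endpoint Strichartz estimate]
\label{thm}
Let $d\geq4$ and $I=[0,T)$ with $0<T\leq\infty$. With constants depending only on $d$,
\begin{align*}
	\norm{\int_0^t\cD(t-s)F(s)\,ds}_{L^2(I:L^{\frac{2(d-1)}{d-3}}(\R^d))}
	&\lesssim \norm{\jbra{\nabla}^{\frac{2}{d-1}}F}_{L^2(I:L^{\frac{2(d-1)}{d+1}}(\R^d))},
	\\
	\norm{\int_0^t\partial_t\cD(t-s)F(s)\,ds}_{L^2(I:L^{\frac{2(d-1)}{d-3}}(\R^d))}
	&\lesssim \norm{\jbra{\nabla}^{\frac{d+1}{d-1}}F}_{L^2(I:L^{\frac{2(d-1)}{d+1}}(\R^d))}.
\end{align*}
\end{theorem}

No Strichartz estimate, endpoint or not, is assumed. The main step is the following form of the Keel--Tao estimate. Since the absolute value is inside the integral, the damping factor and the restriction $s<t$ can be discarded when we apply it.

\begin{proposition}[Bilinear estimate]
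\label{prop}
Let $\sigma>1$ and $p=2\sigma/(\sigma+1)$, and let $U(t)$ be strongly continuous and satisfy \eqref{hyp}. If $F,G\in L^2_tL^p_x$ and $F(t),G(t)\in L^2$ for all $t$, then
\begin{align}
\label{bil}
	\iint_{\R^2}|\tbra{U(s)^*F(s)}{U(t)^*G(t)}|\,ds\,dt
	\leq C_\sigma A\norm{F}_{L^2_tL^p_x}\norm{G}_{L^2_tL^p_x}.
\end{align}
\end{proposition}

Our contribution is the proof of \eqref{bil}. We slice $F$ and $G$ at levels $v,w>0$, which turns the problem into the $L^2$ boundedness of a nonnegative scalar kernel $k(s,v;t,w)$. The hypotheses \eqref{hyp} give $\int k\,dt\lesssim(vw)^{-1/2}$, which just fails to suffice. A Bessel inequality improves this by a small power of $v/w$ when $w>v$. A gain on one side is enough for Schur's test, because the exponent of the test function can be moved slightly away from $-1/2$.

Compared with \cite{Had26}, there is no near--far splitting and no cutoff length to choose. There is also no unknown constant to absorb, and hence no truncation or limiting argument in the proof of \eqref{bil}.

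\begin{remark}
The ingredients are not new. Lemma \ref{lem_layer} is a continuous version of the atomic decomposition in \cite{KeTa98}. The function $V$ in its proof plays the role of the squared weight in \cite{Had26}, and the decay bound in \eqref{gram} is the one used there for the far part. The Bessel inequality \eqref{bessel} is the usual $TT^*$ argument \cite{GiVe95}, in the Gram matrix form of Bombieri \cite{Bom71}. Schur's test with a power weight is the classical proof of Hilbert's inequality \cite[Chapter IX]{HLP52}. The $L^1$-in-time bound for a fixed function in Lemma \ref{lem_row} is in the spirit of Yamazaki's estimate for the Stokes semigroup \cite{Yam00}. The dispersive estimate of Lemma \ref{lem_disp} appears in \cite{InWa19}, and we reprove it by the same standard method.
\end{remark}

\begin{remark}
The paper \cite{InWa19} also applies Theorem \ref{thm} to the energy critical nonlinear equation. We do not revisit those applications.
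\end{remark}

\begin{notation}
We write $\jbra{a}=(1+|a|^2)^{1/2}$, $\tbra{f}{g}=\int f\bar g\,dx$, and $m(\nabla)$ for the Fourier multiplier with symbol $m(\xi)$. Fix a smooth radial function $\chi$ that equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. Set $P_1=\chi(\nabla)$ and $P_N=\chi(\nabla/N)-\chi(2\nabla/N)$ for $N=2,4,8,\dots$.

Apart from the inequalities of H\"older, Young and Hausdorff--Young, we quote two textbook facts. The first is
\begin{align}
\label{sphere}
	\Big|\int_{\mathbb{S}^{d-1}}e^{iy\cdot\eta}\,d\eta\Big|\lesssim|y|^{-\frac{d-1}{2}};
\end{align}
see \cite[Chapter VIII]{Ste93}. The second is the Littlewood--Paley theorem \cite[Section 2.5.6]{Tri83}, which together with Minkowski's inequality gives
\begin{align}
\label{LP}
	\norm{f}_{L^r}^2\lesssim\sum_N\norm{P_Nf}_{L^r}^2,
	\qquad
	\sum_N\norm{P_Nf}_{L^p}^2\lesssim\norm{f}_{L^p}^2
	\qquad (1<p\leq2\leq r<\infty).
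\end{align}
\end{notation}

Section \ref{sec2} begins with the low frequencies. Section \ref{sec2.1} contains the dispersive estimate, and Section \ref{sec2.2} contains the proofs of Proposition \ref{prop} and Theorem \ref{thm}. Appendix \ref{secA}, which is not needed for the theorem, shows that the same proof gives the Lorentz space refinement of \eqref{bil}.

\section{Endpoint Strichartz estimate}
\label{sec2}

Fix $d\geq4$ and $j\in\{0,1\}$, and put
\begin{align*}
	\sigma=\frac{d-1}{2},\qquad
	p=\frac{2\sigma}{\sigma+1},\qquad
	r=p'=\frac{2\sigma}{\sigma-1},\qquad
	\kappa=\frac{d+1}{d-1}.
\end{align*}
Let $m(t,\xi)$ be the symbol of $\cK(t):=\jbra{\nabla}^{1-j-\kappa}\partial_t^j\cD(t)$, and set
\begin{align*}
	\cT F(t):=\int_0^t\cK(t-s)F(s)\,ds \qquad (t>0).
\end{align*}
Extending $F$ by zero, we may take $T=\infty$. The two estimates of Theorem \ref{thm} are then the cases $j=0$ and $j=1$ of
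\begin{align}
\label{goal}
	\norm{\cT F}_{L^2_tL^r_x}\lesssim\norm{F}_{L^2_tL^p_x}.
\end{align}
By density, it suffices to prove \eqref{goal} when the spatial Fourier transform of $F$ belongs to $C_c^\infty((0,\infty)\times\R^d)$.

\begin{lemma}[Low frequency part]
\label{lem_low}
We have $\norm{\cT P_1F}_{L^2_tL^r_x}\lesssim\norm{P_1F}_{L^2_tL^p_x}$.
\end{lemma}

\begin{proof}
Let $|\xi|\leq2$ and $\mu:=1/2-|\xi|^2/16\geq1/4$. Since $\sqrt{1/4-|\xi|^2}\leq1/2-|\xi|^2$ for $|\xi|\leq1/2$, we have $|\partial_tL|=|\cos(t\omega)|\leq e^{\mu t}$. Integration in $t$ gives $|L|\leq4e^{\mu t}$. Hence $|m(t,\xi)|\lesssim e^{-t|\xi|^2/16}$. As $1/p=1/\sigma+1/r$, the Hausdorff--Young and H\"older inequalities give
\begin{align*}
	\norm{\cK(t)P_1f}_{L^r}
	\lesssim\norm{m(t)}_{L^\sigma(|\xi|\leq2)}\big\Vert\widehat{P_1f}\big\Vert_{L^r}
	\lesssim\jbra{t}^{-\frac{d}{d-1}}\norm{P_1f}_{L^p}.
\end{align*}
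The factor $\jbra{t}^{-d/(d-1)}$ is integrable, so Young's inequality in time applies.
\end{proof}

\subsection{The dispersive estimate}
\label{sec2.1}

Fix a smooth radial function $0\leq\psi\leq1$ that is supported in $1/3\leq|\xi|\leq3$ and equals $1$ for $1/2\leq|\xi|\leq2$. For $N\geq2$ let
\begin{align*}
	U_\pm(t):=e^{\pm it\omega(\nabla)}\psi(\nabla/N).
\end{align*}
Note that $\omega$ is real and smooth for $|\xi|\geq2/3$, hence on the support of $\psi(\cdot/N)$.

\begin{lemma}
\label{lem_disp}
The operators $U_\pm(t)$ satisfy \eqref{hyp} with $A=C_dN^\kappa$.
\end{lemma}

\begin{proof}
The $L^2$ bound is clear. The convolution kernel of $U_\pm(t)U_\pm(s)^*$ at $x$ is $(2\pi)^{-d}N^dJ$, where
\begin{align*}
	J=\int_{1/3}^{3}\int_{\mathbb{S}^{d-1}}e^{i(\rho y\cdot\eta+\tau h(\rho))}\psi(\rho\eta)^2\rho^{d-1}\,d\eta\,d\rho,
	\qquad h(\rho)=\sqrt{\rho^2-(2N)^{-2}},
\end{align*}
$y=Nx$ and $\tau=\pm N(t-s)$. Since $d-\sigma=\kappa\sigma$, it suffices to show $|J|\lesssim|\tau|^{-\sigma}$. For $|y|\geq|\tau|/2$ this follows from \eqref{sphere}. For $|y|<|\tau|/2$, the function $h(\rho)+\rho y\cdot\eta/\tau$ has derivative at least $1/2$ on $[1/3,3]$, because $h'\geq1$. Each of its derivatives is bounded there uniformly in $N,y,\tau,\eta$. Integration by parts in $\rho$ thus gives $|J|\lesssim\min\{1,|\tau|^{-d}\}\leq|\tau|^{-\sigma}$.
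\end{proof}

\subsection{Bilinear estimate and the proof of the theorem}
\label{sec2.2}

Until the end of the proof of Proposition \ref{prop}, $\sigma>1$ is arbitrary, $p=2\sigma/(\sigma+1)$, and constants depend only on $\sigma$. After replacing $U(t),F(t),G(t)$ by $U(At),F(At),G(At)$, we may assume $A=1$.

\begin{lemma}[Layer cake formula]
\label{lem_layer}
Every $f\in L^p$ can be written as $f=\int_0^\infty f_v\,dv$, where $|f|=\int_0^\infty|f_v|\,dv$ and
\begin{align*}
	\norm{f_v}_{L^1}\leq v^{-\sigma/2}\norm{f_v}_{L^2}<\infty,
	\qquad
	\int_0^\infty\norm{f_v}_{L^2}^2\,dv=\norm{f}_{L^p}^2.
\end{align*}
\end{lemma}

\begin{proof}
For $f\neq0$ put $V=(|f|/\norm{f}_{L^p})^{2-p}$ and $f_v=fV^{-1}\mathbf{1}_{\{V>v\}}$. The two pointwise identities are clear. Also
\begin{align*}
	\int_0^\infty\norm{f_v}_{L^2}^2\,dv=\int_{f\neq0}|f|^2V^{-1}\,dx=\norm{f}_{L^p}^2,
\end{align*}
and $\norm{f_v}_{L^2}$ is nonincreasing in $v$, hence finite. Since $(2-p)\sigma=p$, we have $\int V^\sigma dx=1$, so $|\{V>v\}|\leq v^{-\sigma}$. The Cauchy--Schwarz inequality gives the $L^1$ bound.
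\end{proof}

We call $e$ an \emph{atom at $(s,v)$} if $e=U(s)^*f$ with $\norm{f}_{L^2}\leq1$ and $\norm{f}_{L^1}\leq v^{-\sigma/2}$. If $e$ and $e'$ are atoms at $(s,v)$ and $(t,w)$, then \eqref{hyp} gives $\norm{e}_{L^2}\leq1$ and
\begin{align}
\label{gram}
	|\tbra{e}{e'}|\leq\min\big\{1,(\sqrt{vw}\,|t-s|)^{-\sigma}\big\}.
\end{align}
Fix $\theta\in(0,1/2)$ so small that $\beta:=(1-2\theta)/(1-\theta)>1/\sigma$. For Theorem \ref{thm} one can take $\theta=1/5$ and $\beta=3/4$.

\begin{lemma}
\label{lem_row}
Let $e$ be an atom at $(s,v)$. For each $t\in\R$ let $e_t$ be an atom at $(t,w)$, depending measurably on $t$. Then
\begin{align*}
	\int_\R|\tbra{e}{e_t}|\,dt\lesssim(vw)^{-1/2}\min\{1,v/w\}^{\theta/2}.
\end{align*}
\end{lemma}

\begin{proof}
Put $k(t)=|\tbra{e}{e_t}|$. Since $\beta\sigma>1$, \eqref{gram} gives
\begin{align}
\label{small}
	\int k\,dt\leq\int k^\beta\,dt\lesssim(vw)^{-1/2}.
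\end{align}
Likewise $\int|\tbra{e_t}{e_{t'}}|\,dt'\lesssim w^{-1}$ for every $t$. For a bounded function $c$ of compact support, the inequality $2|c(t)c(t')|\leq|c(t)|^2+|c(t')|^2$ therefore gives
\begin{align*}
	\norm{\int c(t)e_t\,dt}_{L^2}^2
	\leq\iint|c(t)|^2|\tbra{e_t}{e_{t'}}|\,dt'\,dt
	\lesssim w^{-1}\int|c|^2\,dt.
\end{align*}
Pairing $\int c(t)e_t\,dt$ with $e$ and taking the supremum over $c$, we obtain the Bessel inequality
\begin{align}
\label{bessel}
	\int k^2\,dt\lesssim w^{-1}.
\end{align}
As $1=2\theta+(1-\theta)\beta$, H\"older's inequality yields
\begin{align*}
	\int k\,dt\leq\Big(\int k^2\,dt\Big)^{\theta}\Big(\int k^\beta\,dt\Big)^{1-\theta}
	\lesssim(vw)^{-1/2}(v/w)^{\theta/2}.
\end{align*}
Together with \eqref{small}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Apply Lemma \ref{lem_layer} to $F(s)$ and $G(t)$, and put $a(s,v)=\norm{F(s)_v}_{L^2}$ and $b(t,w)=\norm{G(t)_w}_{L^2}$. Then
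\begin{align*}
	U(s)^*F(s)_v=a(s,v)\,e_{s,v},
	\qquad
	U(t)^*G(t)_w=b(t,w)\,e'_{t,w},
\end{align*}
where $e_{s,v}$ and $e'_{t,w}$ are atoms at $(s,v)$ and $(t,w)$. We take them to be zero where $a$ or $b$ vanishes. They depend measurably on the parameters, by the explicit formula for $f_v$.

Let $k=|\tbra{e_{s,v}}{e'_{t,w}}|$ and $\alpha=1/2-\theta/4$. By Lemma \ref{lem_row} and the substitution $y=v/w$, for all $(s,v)$,
\begin{align}
\label{schur}
	\int_0^\infty\!\!\int_\R k\,(v/w)^\alpha\,dt\,dw
	\lesssim\int_0^\infty y^{-\theta/4}\min\{1,y\}^{\theta/2}\,\frac{dy}{y}=\frac{8}{\theta}.
\end{align}
The same bound holds with $(s,v)$ and $(t,w)$ exchanged.

By Fubini's theorem, $\tbra{U(s)^*F(s)}{g}=\int_0^\infty\tbra{U(s)^*F(s)_v}{g}\,dv$ for $g\in L^2$, and similarly for $G$. So the left side of \eqref{bil} is at most $\int kab$, the integral being over $(s,v,t,w)$. The Cauchy--Schwarz inequality and \eqref{schur} give
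\begin{align*}
	\int kab
	\leq\Big(\int k\,(v/w)^\alpha a^2\Big)^{1/2}\Big(\int k\,(w/v)^\alpha b^2\Big)^{1/2}
	\lesssim\norm{a}_{L^2_{s,v}}\norm{b}_{L^2_{t,w}}.
\end{align*}
By Lemma \ref{lem_layer}, the right side equals $\norm{F}_{L^2_tL^p_x}\norm{G}_{L^2_tL^p_x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We return to $\sigma=(d-1)/2$. For $|\xi|\geq2/3$,
\begin{align*}
	m(t,\xi)=e^{-t/2}\sum_\pm e^{\pm it\omega(\xi)}q_\pm(\xi),
	\qquad
	q_\pm(\xi):=\pm\jbra{\xi}^{1-j-\kappa}\frac{(-1/2\pm i\omega(\xi))^j}{2i\omega(\xi)}.
\end{align*}
Let $N\geq2$ and $F_\pm:=q_\pm(\nabla)P_NF$. The functions $N^\kappa q_\pm(N\xi)\psi(\xi)$ are bounded in $C_c^\infty$ uniformly in $N$, so their inverse Fourier transforms are bounded in $L^1$. Hence $\norm{F_\pm}_{L^2_tL^p_x}\lesssim N^{-\kappa}\norm{P_NF}_{L^2_tL^p_x}$. Moreover,
\begin{align*}
	\cT P_NF(t)=\sum_\pm\int_0^te^{-(t-s)/2}U_\pm(t)U_\pm(s)^*F_\pm(s)\,ds.
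\end{align*}
For $G\in C_c^\infty((0,\infty)\times\R^d)$, Lemma \ref{lem_disp} and Proposition \ref{prop} now give
\begin{align*}
	\Big|\int_0^\infty\tbra{\cT P_NF(t)}{G(t)}\,dt\Big|
	&\leq\sum_\pm\iint|\tbra{U_\pm(s)^*F_\pm(s)}{U_\pm(t)^*G(t)}|\,ds\,dt
	\\
	&\lesssim N^\kappa N^{-\kappa}\norm{P_NF}_{L^2_tL^p_x}\norm{G}_{L^2_tL^p_x}.
\end{align*}
By duality, $\norm{\cT P_NF}_{L^2_tL^r_x}\lesssim\norm{P_NF}_{L^2_tL^p_x}$. For $N=1$ this is Lemma \ref{lem_low}. Since $\cT$ commutes with $P_N$, \eqref{LP} yields
\begin{align*}
	\norm{\cT F}_{L^2_tL^r_x}^2
	\lesssim\sum_N\norm{\cT P_NF}_{L^2_tL^r_x}^2
	\lesssim\sum_N\norm{P_NF}_{L^2_tL^p_x}^2
	\lesssim\norm{F}_{L^2_tL^p_x}^2,
\end{align*}
which is \eqref{goal}.
\end{proof}

\appendix

\section{Lorentz type bilinear estimate}
\label{secA}

The abstract estimate in \cite{KeTa98,Had26} holds for operators $U(t):H\to L^2(X)$, where $H$ is a separable Hilbert space and $X$ is a $\sigma$-finite measure space, and with the Lorentz space $L^{p,2}$ in place of $L^p$. Our proof of \eqref{bil} gives this version as well. It uses no property of $\R^d$, and the atoms simply become elements of $H$.

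For the Lorentz refinement, only the choice of $V$ in Lemma \ref{lem_layer} changes. Let $n(\lambda)=|\{|f|\geq\lambda\}|$, and put $V(x)=n(|f(x)|)^{-1/\sigma}$ where $f(x)\neq0$ and $V(x)=0$ elsewhere. Up to a null set, $\{V>v\}$ is an increasing union of sets $\{|f|\geq\lambda\}$ of measure less than $v^{-\sigma}$. So again $|\{V>v\}|\leq v^{-\sigma}$. Since $n$ is nonincreasing and $1+1/\sigma=2/p$,
\begin{align*}
	\int_{f\neq0}|f|^2V^{-1}\,dx
	=2\int_0^\infty\!\lambda\int_{|f|\geq\lambda}n(|f|)^{1/\sigma}\,dx\,d\lambda
	\leq2\int_0^\infty\!\lambda\,n(\lambda)^{2/p}\,d\lambda
	\sim\norm{f}_{L^{p,2}}^2.
\end{align*}
Thus $\int_0^\infty\norm{f_v}_{L^2}^2\,dv\lesssim\norm{f}_{L^{p,2}}^2$, and the rest of the proof is unchanged.

\end{document}
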